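# A short proof of asymptotic linearity for the undersmoothed regimen-response curve estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ertefaie, Duttweiler, Johnson and van der Laan showed that a kernel average of an undersmoothed highly adaptive lasso is an asymptotically linear estimator of the covariate-adjusted regimen-response curve. We give a short proof, for both shrinking and fixed bandwidths. At a lasso solution the smallest active score is also the largest of all scores. Their undersmoothing condition therefore makes the estimated weights balance every function of bounded sectional variation, including functions that depend on the data. One algebraic identity and Hoeffding's inequality then reduce the estimator to a kernel regression of independent bounded variables. The argument needs no convergence rate for the lasso, no entropy integral and no basis approximation assumption. We also correct two points in the original statement and treat fits whose knots are confined to the observations.

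## 1. Introduction

The regimen-response curve gives the probability of surviving past a fixed time under a treatment rule, conditionally on some baseline covariates. Ertefaie, Duttweiler, Johnson and van der Laan (2023), henceforth EDJL, estimate it with an inverse probability weighted highly adaptive lasso followed by kernel smoothing. Their main result, Theorem 4.2, states that this estimator is asymptotically linear with the efficient influence function when the fits are undersmoothed and the bandwidth shrinks. Their Theorem 4.3 is the fixed-bandwidth version, with a Gaussian process limit.

Their proof follows van der Laan, Benkeser and Cai (2019) and Ertefaie, Hejazi and van der Laan (2023). Each problematic term is projected onto the basis functions selected by the lasso, and the projection is assumed to be accurate. The errors are controlled by convergence rates for all the fits, the entropy bound of Bibaut and van der Laan (2019) and a local maximal inequality. Recent extensions retain the approximation condition (Wolf, Mitra and Ertefaie, 2026). We know of no other proof of the two theorems.

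The tools we use instead come from other parts of the literature. The lasso optimality conditions are classical (Osborne, Presnell and Turlach, 2000), and for univariate total variation they describe the taut string (Mammen and van de Geer, 1997). Their interpretation as covariate balance appears in Zhao (2019) and is reviewed by Ben-Michael et al. (2021). Hirshberg and Wager (2021) derive efficiency from balance over a function class, and Hejazi and van der Laan (2022) discuss the link between balance and undersmoothing. Our noise bound uses the projection device of Dalalyan, Hebiri and Lederer (2017), which Ortelli and van de Geer (2020) applied to total variation. Comparison with an oracle regression of pseudo-outcomes is familiar from Kennedy (2023).

Our contributions are as follows.

- We prove both theorems from one identity and three elementary lemmas, without using any result of EDJL.
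- For the minimizer over the variation ball, we remove the approximation assumption and weaken the bandwidth condition $nh^{3r/2}\to\infty$ to $nh^r/(\log n)^{6p}\to\infty$.
- For the lasso with knots at the observations, we obtain the same conclusions from the rate and approximation conditions on which the original proof relies.

The original statement leaves some regularity conditions implicit. It also needs two corrections, one to the bias term and one concerning the measure that averages the loss over rules. Section 4 sets these out.

## 2. Preliminaries

### 2.1. Notation and formulation

Let $W=(S,V)\in[0,\tau]^p$ be baseline covariates, with $S\in\mathbb R^q$ and $V\in\mathbb R^r$. Let $A\in\{0,1\}$ be the treatment, $T$ the failure time, $C$ the censoring time and $Y=\min(T,C)$. For a fixed time $t$, put $Z=I(Y>t)$ and $\Delta^c=I(T<C\text{ or }Y>t)$. We observe $n$ independent copies of $(W,A,\Delta^c,Z)\sim P_0$. We write $P_n$ for the empirical measure and $\|f\|_n^2=P_nf^2$.

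The rule indexed by $\vartheta\in\mathbb R^q$ is $d^\vartheta=I(S^\top\vartheta>0)$. The variable $R^\vartheta=\Delta^cI(A=d^\vartheta)$ indicates that a subject follows this rule and is uncensored. We fix a rule $\theta$ and omit the index when $\vartheta=\theta$.

Let $\pi_0(W)=P_0(A=1\mid W)$ and $\kappa_0(A,W)=P_0(\Delta^c=1\mid A,W)$, and set
$$
G_0^a=d\pi_0+(1-d)(1-\pi_0),\qquad G_0=G_0^a\,\kappa_0(d,W).
$$
With $T^\theta$ the potential failure time under the rule, let $Q_0(W)=P(T^\theta>t\mid W)$. The regimen-response curve at $\theta$ is $\Psi_0(V)=E(Q_0\mid V)$.

### 2.2. Highly adaptive lasso

For points $x,u$ of a box, let $\phi_u(x)=I(x\ge u)$, with the inequality read coordinatewise. On a finite product grid containing the lower corner of the box, any function $f$ has a unique expansion $\sum_u\beta_u\phi_u$ with knots $u$ in the grid. The coefficients are the mixed differences of $f$. The sectional variation norm $\|f\|_*$ is the supremum of $\sum_u|\beta_u|$ over all such grids.

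A highly adaptive lasso fit with bound $\lambda$ is a finite combination $g_n=\sum_u\beta_u\phi_u$ that minimizes an empirical loss $L_n$ subject to $\sum_u|\beta_u|\le\lambda$. A knot $u$ is *active* if $\beta_u\ne0$. The *score* in direction $f$ is
$$
s(f)=-\frac{d}{d\eta}L_n(g_n+\eta f)\Big|_{\eta=0}.
$$

EDJL describe the fit both as the minimizer over the variation ball (their Section 2.1 and Theorem 4.1) and as a lasso with knots at the observations (their Section 2.2). These can differ (Fang, Guntuboyina and Sen, 2021; Munch et al., 2024). The main text treats the first, in which every knot is admissible. Appendix C treats the second.

## 3. The estimator and its scores

### 3.1. The estimator

There are three fits, all on the logit scale. The fits $\pi_n$ and $\kappa_n$ are logistic regressions of $A$ on $W$ and of $\Delta^c$ on $(A,W)$. Substituting them above gives $G_n^a$ and $G_n$, and $G_n^\vartheta$ for other rules. The fit $\Psi_n(\vartheta,V)$ is a logistic regression of $Z$ with weights $\xi(\vartheta,V)R^\vartheta/G_n^\vartheta$, whose loss is integrated against a probability measure $F(d\vartheta)$. Here $\xi\ge0$ is a fixed bounded weight, for example $\xi=1$. The scores are
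$$
s^a(f)=P_nf\,(A-\pi_n),\qquad s^c(f)=P_nf\,(\Delta^c-\kappa_n),
$$
$$
s^\Psi(f)=\int P_n\Big[f(\vartheta,V)\,\xi(\vartheta,V)\frac{R^\vartheta}{G_n^\vartheta}\{Z-\Psi_n(\vartheta,V)\}\Big]F(d\vartheta).
$$
From now on $\Psi_n$ without arguments means $\Psi_n(\theta,V)$.

Let $K(x)=\prod_{j\le r}K_1(x_j)$ be an integrable kernel with $\int K_1=1$. It is $(J-1)$-*orthogonal* if $\int|x|^J|K_1|<\infty$ and $\int x^jK_1=0$ for $1\le j<J$. With $k_v=K\{(V-v)/h\}$, the estimator and the smoothed curve are
$$
\Psi_{nh}(v)=\frac{P_nk_v\Psi_n}{P_nk_v},\qquad \Psi_{0h}(v)=\frac{P_0k_v\Psi_0}{P_0k_v}.
$$

### 3.2. The intuition

Define
$$
\varepsilon=\frac{R(Z-Q_0)}{G_0},\qquad \Gamma=Q_0+\varepsilon,\qquad D_v=\frac{k_v\{\Gamma-\Psi_{0h}(v)\}}{P_0k_v}.
$$
The variable $\Gamma$ is the augmented inverse probability weighted outcome of Robins, Rotnitzky and Zhao (1994), and $D_v$ is the efficient influence function in EDJL. We aim to replace $\Psi_n$ by $\Gamma$ in the numerator of $\Psi_{nh}$.

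Put $w_n=G_0/G_n-1$. Direct expansion gives
$$
\Psi_n-\Gamma=-\frac R{G_n}(Z-\Psi_n)+\Big(\frac R{G_n}-1\Big)(Q_0-\Psi_n)+w_n\varepsilon, \tag{1}
$$
and
$$
\frac R{G_n}-1=\frac{2d-1}{G_n^a}(A-\pi_n)+\frac{I(A=d)}{G_n}(\Delta^c-\kappa_n). \tag{2}
$$
After we multiply (1) by $k_v$ and average, its first two terms are scores. The third is centred noise multiplied by $w_n$. The score bounds will also show that $w_n$ is small, so the fits need no separate analysis.

### 3.3. Undersmoothing criteria

For each fit let
$$
\mu=\min_{u\text{ active}}|s(\phi_u)|,
$$
with $\min\emptyset=\infty$. This defines $\mu^a$, $\mu^c$ and $\mu^\Psi$. The undersmoothing criteria in Lemmas A.1 and A.2 of EDJL ask these quantities to be $o_p(\rho_n)$, where
$$
\rho_n=(h^r/n)^{1/2}.
$$

## 4. Theoretical results

Let $\mathcal V$ be the set of points at which the curve is estimated.

**Assumption 1** (Variation). The functions $Q_0,\Psi_0,\pi_0,\kappa_0$ and $d$ have finite sectional variation norm. So does $\xi(\theta,\cdot)$, which is bounded away from zero. The kernel $K_1$ has bounded variation.

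The first four functions are those of Assumption 1 in EDJL. The conditions on $d$ and the kernel are contained in their Assumption 3(b), which requires $k_vR/G_0$ to have finite variation.

**Assumption 2** (Identification). We have $T=T^A$, $A\perp T^a\mid W$ for $a=0,1$, and $\Delta^c\perp T\mid A,W$. For some $\gamma>0$ and all $a,\delta\in\{0,1\}$, we have $P_0(A=a,\Delta^c=\delta\mid W)\ge\gamma$.

This is Assumption 2 of EDJL. Since $Z=I(T>t)$ when $\Delta^c=1$, it gives $E(R\mid W)=G_0$ and $E(RZ\mid W)=G_0Q_0$. Hence $\varepsilon$ is bounded, $E(\varepsilon\mid W)=0$, $E(\Gamma\mid V)=\Psi_0$ and $P_0D_v=0$.

**Assumption 3** (Undersmoothing). The three bounds $\lambda$, which may depend on all the data, are $O_p(1)$. In addition:

(a) $\mu^a$ and $\mu^c$ are $o_p(\rho_n)$.

(b) Either $F(\{\theta\})>0$ and $\mu^\Psi=o_p(\rho_n)$, or $F$ is arbitrary and
$$
\sup_{v\in\mathcal V}\big|P_nk_vR(Z-\Psi_n)/G_n\big|=o_p(\rho_n). \tag{3}
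$$

EDJL use boundedness of $\lambda$ whenever they invoke rates or entropy bounds. The first option in (b) covers a loss averaged over a grid of rules. Condition (3) is requirement (c) in their Section 3.5.

**Theorem 1** (Shrinking bandwidth). *Let $h\to0$ and $nh^r/(\log n)^{6p}\to\infty$. Suppose that $V$ has a bounded density $p_V$ that is positive and continuous at $v_0$, and that Assumptions 1–3 hold with $\mathcal V=\{v_0\}$. Then*
$$
\Psi_{nh}(v_0)-\Psi_{0h}(v_0)=(P_n-P_0)D_{v_0}+o_p\{(nh^r)^{-1/2}\}. \tag{4}
$$
*Suppose also that $K$ is $(J-1)$-orthogonal and that, near $v_0$, $\Psi_0$ is of class $C^J$ and $p_V$ is of class $C^{J-1}$. Then, with $B_0$ given by (9),*
$$
\Psi_{nh}(v_0)-\Psi_0(v_0)=(P_n-P_0)D_{v_0}+h^J\{B_0+o(1)\}+o_p\{(nh^r)^{-1/2}\}.
$$
*If moreover $nh^{r+2J}\to0$ and $h^rP_0D_{v_0}^2\to\sigma^2$, then*
$$
(nh^r)^{1/2}\{\Psi_{nh}(v_0)-\Psi_0(v_0)\}\rightsquigarrow N(0,\sigma^2).
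$$

The condition $nh^{3r/2}\to\infty$ of EDJL implies our bandwidth condition. The variance converges whenever $\operatorname{Var}(\Gamma\mid V=v)$ is continuous at $v_0$, and then $\sigma^2=\operatorname{Var}(\Gamma\mid V=v_0)\int K^2/p_V(v_0)$.

**Remark 1** (The bias). EDJL place no condition on $p_V$, but one is needed. Take $r=1$, $J=2$, a compactly supported nonnegative kernel, and $\Psi_0$ linear and nonconstant. If $p_V(v_0+x)=p_V(v_0)+\operatorname{sign}(x)|x|^{1/2}$ locally, the bias has order $h^{3/2}$ rather than $h^2$. Our $B_0$ equals theirs when $p_V$ is locally constant. The term $o(h^J)$ is absorbed by the stochastic remainder when $nh^{r+2J}=O(1)$.

**Theorem 2** (Fixed bandwidth). *Let $h$ be fixed, with $\inf_{v\in\mathcal V}|P_0k_v|>0$. Under Assumptions 1–3,*
$$
\sup_{v\in\mathcal V}\big|\Psi_{nh}(v)-\Psi_{0h}(v)-(P_n-P_0)D_v\big|=o_p(n^{-1/2}).
$$
*Moreover, $\sqrt n(\Psi_{nh}-\Psi_{0h})$ converges weakly, in the supremum norm on $\mathcal V$, to a centred Gaussian process with covariance $P_0D_vD_{v'}$.*

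**Remark 2** (The measure $F$). Assumption 3(b) cannot be replaced by $\mu^\Psi=o_p(\rho_n)$ alone. Let $S\equiv1$, let $V$ be constant, and take $\xi=1$ and $F$ uniform on $[-1,1]$. Let $A,\Delta^c$ and $I(T>t)$ be independent Bernoulli$(2/3)$ variables. For large fixed bounds $\lambda$, all scores vanish with probability tending to one. For $\vartheta>0$ the fit is the mean of $Z$ among uncensored treated subjects, and by right continuity the same is true at $\vartheta=0$. But $d^0=0$, so the influence function at $\theta=0$ involves only untreated subjects. The expansion in Theorem 2 fails there.

The approximation assumption of EDJL does not resolve this. Read literally, it asks functions of $(\theta,V)$ to approximate $k_vR/G_0$ within $n^{-1/3}$. Since $\operatorname{Var}(R/G_0\mid V)\ge\gamma$, the error is at least of order $h^{r/2}$, which is larger under their bandwidth condition.

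## 5. Concluding remarks

### 5.1. Oblique rules

A rule whose boundary is an oblique hyperplane generally has infinite sectional variation. Such rules fall outside Assumption 1, as they fall outside the assumptions of EDJL. They are covered if $d(S)$ is added as a regressor in the fits of $\pi_n$ and $\kappa_n$. The rule is then a coordinate function, and the proof applies with $p+1$ in place of $p$.

### 5.2. Scope

Both theorems concern a fixed $\theta$ and the estimator without cross-fitting. We do not address the convergence rate of the optimal rule or the selection of $\lambda$. Undersmoothing with a bounded norm itself limits how fast $h$ can shrink (Lemma C.2), so our weaker bandwidth condition does not mean that arbitrarily small bandwidths are usable.

## Appendix A. Three lemmas

The first lemma collects standard facts; compare Gill, van der Laan and Wellner (1995).

**Lemma A.1** (Variation norm). *We have $\|f\|_\infty\le\|f\|_*$, $\|\phi_u\|_*\le1$, $\|fg\|_*\le\|f\|_*\|g\|_*$ and $\|e^f\|_*\le e^{\|f\|_*}$. Fixing a coordinate does not increase the norm. If $f\ge c>0$, then $\|1/f\|_*$ is bounded in terms of $c$, $\|f\|_*$ and the dimension.*

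*Proof.* Work on a fixed grid, where the norm is the $\ell_1$ norm of the coefficients. The first two bounds are immediate. The product bound follows from $\phi_u\phi_{u'}=\phi_{u\vee u'}$, and the exponential bound from the power series.

If $f_0,f_1,\dots$ are the slices of $f$ along one coordinate, then
$$
\|f\|_*=\|f_0\|_*+\sum_{j\ge1}\|f_j-f_{j-1}\|_*.
$$
Thus $\|f_j\|_*\le\|f\|_*$. By induction on the dimension, starting from $1/c$ in dimension zero, we have $\|1/f_j\|_*\le M$ for some $M$. Since $1/f_j-1/f_{j-1}=(f_{j-1}-f_j)/(f_jf_{j-1})$, it follows that $\|1/f\|_*\le M+M^2\|f\|_*$. ∎

**Lemma A.2** (All scores are small). *For a lasso fit, $|s(\phi_{u'})|\le\mu$ at every admissible knot $u'$, active or not. If all knots are admissible, then for every function $f$,*
$$
|s^a(f)|\le\mu^a\|f\|_*,\qquad |s^c(f)|\le\mu^c\|f\|_*.
$$

*Proof.* Let $u$ be active. For small $\eta>0$, the combination
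$$
g_n-\eta\operatorname{sign}(\beta_u)\phi_u+\eta\operatorname{sign}\{s(\phi_{u'})\}\phi_{u'}
$$
satisfies the constraint, so its loss is at least that of $g_n$. Differentiating at $\eta=0$ gives $|s(\phi_{u'})|\le\operatorname{sign}(\beta_u)s(\phi_u)\le|s(\phi_u)|$. Minimizing over $u$ proves the first claim. For the second, expand $f$ on a grid containing the sample. ∎

**Lemma A.3** (Noise). *Let $(X_i,\zeta_i)$ be independent copies of $(X,\zeta)$, where $X$ lies in a box in $\mathbb R^p$, $\zeta$ is bounded and $E(\zeta\mid X)=0$. Let $b=b_n(X)$ for a nonrandom function $b_n$. Then, simultaneously for all functions $g$ of $X$,*
$$
\sqrt n\,|P_n\,bg\zeta|\le O_p(\log^pn)\,\|bg\|_n+o_p(1)\,\|b\|_n\|g\|_*,
$$
*where the $O_p$ and $o_p$ factors do not depend on $g$.*

*Proof.* Condition on the $X_i$ and let $m=\lceil\log^2n\rceil$. For each coordinate $j$, the map $x\mapsto P_nb^2I(X_j\ge x)$ takes values in $[0,\|b\|_n^2]$. Cut this range into $m$ equal intervals, and keep one threshold $x$ for each interval attained. Combining coordinates gives at most $m^p$ knots. Half-lines are nested, so every knot $u$ has a retained knot $u'$ with
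$$
\|b(\phi_u-\phi_{u'})\|_n^2\le p\|b\|_n^2/m.
$$

Let $\Pi$ be the orthogonal projection of $\mathbb R^n$ onto the span of the retained vectors $b\phi_{u'}$. Expanding $g$ on a grid containing the sample gives
$$
|P_n\,bg\zeta|\le\|bg\|_n\|\Pi\zeta\|_n+\|g\|_*\max_u\big|P_n\{\zeta\,(I-\Pi)(b\phi_u)\}\big|.
$$
The conditional mean of $\|\Pi\zeta\|_n^2$ is $O(m^p/n)$, which handles the first term. The maximum runs over at most $(n+1)^p$ distinct vectors $(I-\Pi)(b\phi_u)$, each of norm at most $(p/m)^{1/2}\|b\|_n$. By Hoeffding's inequality and a union bound, it is $O_p[\{\log n/(mn)\}^{1/2}]\|b\|_n=o_p(n^{-1/2})\|b\|_n$. ∎

## Appendix B. Proofs of the theorems

### B.1. Replacing the fit by the pseudo-outcome

We show that, in the setting of either theorem,
$$
\sup_{v\in\mathcal V}|P_nk_v(\Psi_n-\Gamma)|=o_p(\rho_n). \tag{5}
$$

Write $k_v=bf_v$, with $(b,f_v)=(k_{v_0},1)$ for Theorem 1 and $(b,f_v)=(1,k_v)$ for Theorem 2. In both cases $\|b\|_n=O_p(h^{r/2})$. The norms $\|b\|_*$ and $\|f_v\|_*$ are bounded uniformly in $h$ and $v$, because rescaling does not increase the variation of $K_1$.

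The fitted logits have variation norm $O_p(1)$. By Lemma A.1 and Assumption 1, so do $\Psi_n$, $1/G_n^a$, $1/G_n$ and $w_n$. The same holds for $I(A=d)=Ad+(1-A)(1-d)$, as a function of $(A,W)$. We now bound the three terms of (1).

*First term.* The required bound is (3), so it suffices to derive (3) from the first option in Assumption 3(b). The indicator of the box $\prod_j[\theta_j,\theta_j+\eta)$ is a signed sum of $2^q$ basis functions of $\vartheta$. Multiply it by the expansion of $k_v/\xi(\theta,\cdot)$ on a grid containing the sample, apply Lemma A.2, and let $\eta\downarrow0$. Dominated convergence gives
$$
F(\{\theta\})\,\big|P_nk_vR(Z-\Psi_n)/G_n\big|\le2^q\mu^\Psi\,\|k_v/\xi(\theta,\cdot)\|_*,
$$
which is $o_p(\rho_n)$ uniformly in $v$.

*Second term.* By (2) and Lemma A.2, simultaneously for all functions $f$ of $W$,
$$
\Big|P_nf\Big(\frac R{G_n}-1\Big)\Big|\le\mu^a\Big\|\frac{(2d-1)f}{G_n^a}\Big\|_*+\mu^c\Big\|\frac{I(A=d)f}{G_n}\Big\|_*\le o_p(\rho_n)\|f\|_*. \tag{6}
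$$
Take $f=k_v(Q_0-\Psi_n)$.

*Third term.* Multiply the identity $w_n=(R/G_n-1)-(R-G_0)/G_n$ by $b^2w_n$ and average:
$$
\|bw_n\|_n^2=P_nb^2w_n\Big(\frac R{G_n}-1\Big)-P_n\,b\,\frac{bw_n}{G_n}(R-G_0).
$$
Bound the first part by (6). Bound the second by Lemma A.3 with $g=bw_n/G_n$ and $\zeta=R-G_0$, using $\|bg\|_n\le\|b\|_n\|g\|_*$. This gives
$$
\|bw_n\|_n^2=O_p(\rho_n\log^pn). \tag{7}
$$
Now apply Lemma A.3 with $g=f_vw_n$ and $\zeta=\varepsilon$:
$$
\sup_v\sqrt n\,|P_nk_vw_n\varepsilon|\le O_p\{(\rho_n\log^{3p}n)^{1/2}\}+o_p(h^{r/2}).
$$
Since $\rho_n=h^r(nh^r)^{-1/2}$ and $nh^r/(\log n)^{6p}\to\infty$, the right side is $o_p(h^{r/2})$. This proves (5).

What remains is ordinary kernel regression, through the identity
$$
\Psi_{nh}(v)-\Psi_{0h}(v)=\frac{P_0k_v}{P_nk_v}\Big\{P_nD_v+\frac{P_nk_v(\Psi_n-\Gamma)}{P_0k_v}\Big\}. \tag{8}
$$

### B.2. Proof of Theorem 1

Take $v=v_0$. A change of variables gives $P_0k_v=h^r\{p_V(v_0)+o(1)\}$ and $P_0k_v^2=O(h^r)$. By Chebyshev's inequality, $P_nk_v/P_0k_v\to1$ in probability and $P_nD_v=O_p\{(nh^r)^{-1/2}\}$. Substituting these facts and (5) into (8) proves (4).

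For the bias, multiply the Taylor expansions of $p_V$ and $\Psi_0-\Psi_0(v_0)$. The latter has no constant term, so
$$
p_V(v_0+x)\{\Psi_0(v_0+x)-\Psi_0(v_0)\}=H_1(x)+\dots+H_J(x)+o(|x|^J),
$$
where $H_j$ is a homogeneous polynomial of degree $j$. The left side is bounded, so the remainder is at most a constant times $|x|^J$ everywhere. Replace $x$ by $hx$ and integrate against $K$. The terms with $j<J$ vanish, and dominated convergence gives
$$
\Psi_{0h}(v_0)-\Psi_0(v_0)=h^J\{B_0+o(1)\},\qquad B_0=\frac{\int K(x)H_J(x)\,dx}{p_V(v_0)}. \tag{9}
$$

Finally, $(nh^r)^{1/2}P_nD_{v_0}$ is a sum of independent centred variables, each bounded by $O\{(nh^r)^{-1/2}\}$. Its variance is $h^rP_0D_{v_0}^2\to\sigma^2$, so Lindeberg's theorem applies. The scaled bias vanishes when $nh^{r+2J}\to0$. ∎

### B.3. Proof of Theorem 2

Translates of a bounded monotone function form a VC class, and hence a Donsker class. Sums and products of uniformly bounded Donsker classes are Donsker (van der Vaart and Wellner, 1996, Lemma 2.6.16 and Examples 2.10.7–2.10.8).

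The kernel $K_1$ is a difference of bounded monotone functions, and $\Gamma$, $\Psi_{0h}(v)$ and $1/P_0k_v$ are uniformly bounded. Therefore $\{k_v\}$ and $\{D_v\}$ are Donsker. Thus $P_nk_v/P_0k_v\to1$ uniformly in probability, and $\sqrt nP_nD_v$ converges to the stated Gaussian process. Both claims now follow from (5) and (8). ∎

## Appendix C. Knots at the observations

This appendix is not used above. Suppose now that the admissible knots of each fit form a finite set determined by the sample values of its regressors, and that $F$ has finite support containing $\theta$. The relevant score directions are
$$
f^a=\frac{k_v(2d-1)(Q_0-\Psi_0)}{G_0^a},\qquad f^c=\frac{k_vI(A=d)(Q_0-\Psi_0)}{G_0},\qquad f^\Psi=\frac{k_vI(\vartheta=\theta)}{\xi(\theta,V)}.
$$
We assume the following, in the norm $\|\cdot\|_n$. For functions of $(\vartheta,V)$ the bounds are to hold at each support point of $F$.

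- **(R1)** The errors of $\pi_n$, $\kappa_n(0,\cdot)$, $\kappa_n(1,\cdot)$ and $\Psi_n$ are $O_p(\delta_n)$.
- **(R2)** Uniformly in $v\in\mathcal V$, each of $f^a,f^c,f^\Psi$ lies within $O_p(\eta_n)$ of an admissible combination whose coefficients have $\ell_1$ norm $O_p(1)$.

Condition (R2) is the counterpart of Assumption 3 in EDJL, together with the coefficient bound assumed in the proof of their Lemma A.1. Their proof invokes (R1) as a known rate. For restricted knots the known rate requires additional smoothness (Munch et al., 2024), so we keep it as a hypothesis.

**Proposition C.1.** *Under (R1) and (R2), with $n^{-1/3}\le\delta_n\le\eta_n$ and $\delta_n\eta_n=o(\rho_n)$, Theorems 1 and 2 hold for the restricted fits.*

*Proof.* Only (5) needs a new argument. Each score has the form $s(f)=P_nf(\zeta+e_n)$, or is a finite $F$-weighted sum of such terms. Here $\|e_n\|_n=O_p(\delta_n)$, and $\zeta$ is
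$$
A-\pi_0,\qquad \Delta^c-\kappa_0\qquad\text{or}\qquad \xi R^\vartheta\{Z-\Psi_0(\vartheta,V)\}/G_0^\vartheta .
$$
In each case $\zeta$ is bounded and centred given the regressors of the fit.

Since $n^{-1/2}\eta_n\log^{p+1}n=o(\rho_n)$, Lemma A.3 and the Cauchy–Schwarz inequality show that
$$
\|g\|_*=O_p(1),\quad \|g\|_n=O_p(\eta_n)\quad\Longrightarrow\quad P_nbg\zeta=o_p(\rho_n),\quad s(bg)=o_p(\rho_n). \tag{10}
$$
The first conclusion also holds with $\zeta=\varepsilon$, which disposes of the third term of (1). By (2), the second term is a sum of scores in the directions $f^a$ and $f^c$, with fitted functions in place of $\Psi_0,G_0^a,G_0$. By (10), we may substitute the true functions. The first term is $-s^\Psi(f^\Psi)/F(\{\theta\})$, unless (3) is assumed directly.

It remains to bound $s(f)$ for each of the three directions $f$. Among admissible combinations with $\ell_1$ norm at most $M$, let $f^\circ$ be one closest to $f$, chosen using the regressors alone. For large $M$, (R2) gives $\|f-f^\circ\|_n\le M\eta_n$ with probability arbitrarily close to one. Lemma A.2 gives $|s(f^\circ)|\le M\mu=o_p(\rho_n)$.

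For fixed $h$, (10) with $b=1$ bounds $s(f-f^\circ)$ uniformly in $v$. For shrinking $h$, condition on the regressors. Chebyshev's inequality and the Cauchy–Schwarz inequality give
$$
s(f-f^\circ)=O_p(n^{-1/2}\eta_n)+O_p(\delta_n\eta_n)=o_p(\rho_n).\qquad\blacksquare
$$

For fixed $h$, EDJL take $\eta_n=n^{-1/4}$ and $\delta_n=n^{-1/3}$, and the proposition applies. For shrinking $h$, their proof takes $\delta_n=\eta_n=n^{-1/3}$, so we need $n^{-2/3}=o(\rho_n)$. The next lemma shows that this is automatic. With their rates, the whole of their bandwidth range is therefore covered.

**Lemma C.2.** *Suppose that Assumption 2 holds, that $V$ has a density, and that $I(V_1\ge x)$ is admissible for $\pi_n$ at every observed value $x$ of $V_1$. If $\|\pi_n-\pi_0\|_n=O_p(n^{-1/3})$ and $\mu^a=o_p(\rho_n)$, then $n^{-2/3}=o(\rho_n)$.*

*Proof.* Otherwise $\rho_n=O(n^{-2/3})$ along a subsequence. Order the sample by $V_1$ and form $\lfloor n/m\rfloor$ consecutive blocks of size $m=\lceil\alpha n^{2/3}\rceil$. Let $U_j$ be the sum of $A-\pi_0$ over block $j$.

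Given the covariates, the $U_j$ are independent, with $EU_j^2\ge\gamma^2m$ and $EU_j^4\le3m^2$. Hence $n^{-1}\sum_jU_j^2\ge\gamma^2/2$ with probability tending to one. On the other hand, Lemma A.2 bounds each block sum of $A-\pi_n$ in absolute value by $2n\mu^a$. Therefore
$$
n^{-1}\sum_jU_j^2\le\frac{8n^2(\mu^a)^2}{m}+2m\|\pi_n-\pi_0\|_n^2=o_p(1)+\alpha\,O_p(1).
$$
This is a contradiction for small $\alpha$. ∎

If the rates in (R1) and (R2) carry logarithmic factors, Proposition C.1 requires $nh^{3r}$ to exceed a power of $\log n$. This holds for $h=n^{-1/(r+2J)}$ with $J>r$, the bandwidths for which EDJL state their Lemma A.1. For restricted knots with such rates, we make no claim at smaller bandwidths.
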